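\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3cm, a4paper]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sums of squares for symmetric rational functions and the positivity conjectures of Kauers and Zeilberger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} For the symmetric rational functions in four variables
$$\frac{1}{1-e_1+b\,e_3+c\,e_4}\,,$$
we find a new region of parameters in which all Taylor coefficients are positive, by means of an expansion in sums of squares. The region contains the case $(b,c)=(2,4)$ conjectured by Kauers and Zeilberger. By a separate induction we also prove the case $(b,c)=(64/27,0)$ conjectured by Kauers. As an application, we determine which powers are positive in a family joining the Kauers--Zeilberger function to that of Lewy and Askey.

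\section{Introduction}

Let $e_1,\dots,e_4$ be the elementary symmetric polynomials in $x_1,\dots,x_4$. This paper is concerned with the signs of the Taylor coefficients at the origin of
\begin{equation}\label{A1}
\frac{1}{D_{b,c}}\,,\qquad D_{b,c}=1-e_1+b\,e_3+c\,e_4,
\end{equation}
where $b,c$ are real. A power series is called \emph{positive} or \emph{nonnegative} when all of its coefficients are so, and $F\succeq G$ means that $F-G$ is nonnegative.

Questions of this kind began with a problem of Friedrichs and Lewy on a difference scheme for the wave equation, which Szeg\H{o} \cite{Sz} solved with integrals of Bessel functions. The history is told in \cite{AG1}, \cite{SS}, \cite{SZ}. In three variables the basic result is the positivity of $1/(1-x-y-z+4xyz)$, due to Askey and Gasper \cite{AG2}. In four variables, the two principal known cases of \eqref{A1} are the following.

\begin{itemize}
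\item[] {\bf Theorem A.} (Koornwinder \cite{Ko}, see also \cite{GRZ}) {\it The series $1/D_{4,-16}$ is nonnegative.}
\item[] {\bf Theorem B.} (Kauers \cite{Ka}) {\it The series $1/D_{0,24}$ is nonnegative.}
\end{itemize}

Theorem B was conjectured by Gillis, Reznick and Zeilberger \cite{GRZ}, who reduced it to the diagonal coefficients. Yu \cite{Y} treated its analogue in any larger number of variables. Computer experiments led to two further cases.

\begin{itemize}
\item[] {\bf Conjecture 1.} (Kauers and Zeilberger \cite{KZ}) {\it The series $1/D_{2,4}$ is positive.}
\item[] {\bf Conjecture 2.} (Kauers \cite{Ka}) {\it The series $1/D_{64/27,\,0}$ is positive.}
\end{itemize}

Straub and Zudilin \cite{SZ} studied the diagonal coefficients of both functions and identified those of the first with the Ap\'ery-like numbers $\sum_k\binom nk^2\binom{2k}n^2$. For asymptotic results on such diagonals, see \cite{BMPS}. As far as we know, both conjectures have remained open.

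Our aim is to prove them. For Conjecture 1 we borrow the idea of seeking sums of squares, which Cho, Chung and Yun \cite{CCY}, building on Gasper \cite{Ga}, applied to integrals of Bessel functions. In both settings one expands the function, on a boundary arc of parameters, in a series of squares whose coefficients have an evident sign, and then spreads positivity to a whole region by monotonicity. Here the Bessel functions are replaced by Krawtchouk polynomials, and the arc is a parabola joining $(4,-16)$ to $(2,4)$. The point of Conjecture 2 lies just beyond this parabola and is reached by recurrence relations instead.

As an application, we show that for $\beta>0$ the series $D_{2,4}^{-\beta}$ is positive exactly when $\beta\ge1$, which extends a theorem of Scott and Sokal \cite{SS} on the Lewy--Askey problem.

\section{Necessary conditions of positivity}

We first record the restrictions on $(b,c)$, which show in what sense the two conjectures are extremal. The arguments are of a familiar kind (compare \cite{Ka}, \cite{SZ}).

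\begin{lemma}\label{lemma1}
For $0\le b\le4$, let $\lambda\in[2,3]$ solve $\lambda^2(3-\lambda)=b$ and put $c_*(b)=\lambda^3(3\lambda-8)$.
\begin{itemize}
\item[\rm(i)] If $1/D_{b,c}$ is nonnegative, then $b\le4$ and $c\le24-8b$. If in addition $b\ge0$, then $c\le c_*(b)$.
\item[\rm(ii)] If $1/D_{b,c}$ is nonnegative, then $1/D_{b',c'}\succeq1/D_{b,c}$ whenever $b'\le b$ and $c'\le c$.
\end{itemize}
\end{lemma}

\begin{remark}
The points $(4,-16)$, $(64/27,0)$, $(2,4)$ lie on the curve $c=c_*(b)$. They correspond to $\lambda=2,\ 8/3,\ 1+\sqrt3$.
\end{remark}

\begin{proof}
The coefficient of $x_1x_2x_3x_4$ is $24-8b-c$. By Pringsheim's theorem, $D_{b,c}(t,t,t,0)=1-3t+bt^3$ must have a positive zero, so that $b\le4$. For $0\le b\le4$ we have
$$D_{b,c}(t,t,t,t)=(1-\lambda t)^2\bigl[1+(2\lambda-4)t+\lambda(3\lambda-8)t^2\bigr]+\bigl(c-c_*(b)\bigr)t^4,$$
and the bracket is at least $1-\lambda^2t^2$ for $t\ge0$. If $c>c_*(b)$, this polynomial has no zero in $[0,1/\lambda]$. By Pringsheim's theorem the nonnegative series $1/D_{b,c}$ then converges at $(t,t,t,t)$ with $t=1/\lambda$, hence also at $(t,t,t,0)$. This is impossible, as $D_{b,c}$ vanishes at the latter point.

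For (ii), put $R=D_{b,c}-D_{b',c'}\succeq0$ and expand $1/D_{b',c'}=\sum_{r\ge0}R^rD_{b,c}^{-r-1}$.
\end{proof}

\section{Positivity by sums of squares}

We split the variables into two pairs. For the first pair, put $s=x_1+x_2$, $p=x_1x_2$ and
\begin{equation}\label{S1}
G=\frac1{1-s}\begin{pmatrix}s&x_1-x_2\\ x_1-x_2&s-4p\end{pmatrix},\qquad V=\frac{s-4p}{1-s}\,,\qquad W=\frac{4p}{1-s}\,.
\end{equation}
The diagonal entries of $G$ are $V+W$ and $V$, and $\det G=W$. A prime denotes the same object formed with $x_3,x_4$. We also write $Q=(1-s)(1-s')$.

For integers $l,m\ge0$ and $N=l+m$, the normalized Krawtchouk polynomials $\kappa_j=\kappa_j(l,m)$ are defined by
$$(1+t)^l(1-t)^m=\sum_{j=0}^N\binom Nj\kappa_j\,t^j .$$
The next lemma is the source of all squares below. Part (i) is a variant of the identities of Ismail and Tamhankar \cite{IT} and of \cite{GRZ}. The proof is deferred to the appendix.

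\begin{lemma}\label{lemma2}
Let $k\ge0$ be an integer.
\begin{itemize}
\item[\rm(i)] For $u=(u_0,u_1)$ and $v=(v_0,v_1)$ in $\C^2$, the coefficient of $x_1^lx_2^m$ in $(u^TGv)^k/(1-s)$ is zero if $k>N$, and otherwise equals
$$\binom Nl\binom Nk\varphi_k(u)\,\varphi_k(v),\qquad\varphi_k(u)=\sum_{j=0}^k\binom kj\kappa_j\,u_0^{k-j}u_1^j .$$
\item[\rm(ii)] Every Taylor coefficient of the matrix series $G^{\otimes k}/(1-s)$ is positive semidefinite.
\end{itemize}
\end{lemma}

We expand $D_{b,c}^{-\beta}$, $\beta\ge1$, in three steps.

\paragraph{Step 1.} Let $\K$ be the set of all sums of terms
$$\bigl\langle(G^{\otimes k}\otimes G'^{\otimes k'})\,\xi,\ \xi\bigr\rangle,\qquad\xi\in(\C^2)^{\otimes(k+k')},$$
with finitely many terms for each pair $k,k'\ge0$. Since $G,G'$ vanish at the origin, such sums are well-defined formal power series.

The set $\K$ is a convex cone. It is closed under multiplication, as one sees by taking the tensor product of the two vectors $\xi$ and reordering the factors. It contains the diagonal entries $V,V'$. It also contains $W,W'$, because $\det G=\langle G^{\otimes2}\xi,\xi\rangle$ for an antisymmetric unit vector $\xi$.

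The two pairs of variables are disjoint, so each Taylor coefficient of $(G^{\otimes k}\otimes G'^{\otimes k'})/Q$ is a tensor product of two matrices from Lemma \ref{lemma2}(ii). Therefore
\begin{equation}\label{S2}
\Phi/Q\succeq0\qquad\text{for every }\Phi\in\K.
\end{equation}

\paragraph{Step 2.} Put
$$H=\begin{pmatrix}0&1\\ i&0\end{pmatrix},\qquad Z=GHG'H^*.$$
The matrix $HG'H^*$ has diagonal entries $V',\ V'+W'$, and its off-diagonal entries add up to zero. Hence, for $\delta\ge0$,
\begin{equation}\label{S3}
\Delta_\delta:=\det(I-\delta Z)=1-\delta\,(2VV'+VW'+WV')+\delta^2WW'.
\end{equation}

Let $\Pi$ be the orthogonal projection of $(\C^2)^{\otimes k}$ onto the symmetric tensors and $\chi_k=\tr(\Pi Z^{\otimes k})$. Thus $\chi_k=\sum_{j=0}^kz_1^jz_2^{k-j}$, where $z_1,z_2$ are the eigenvalues of $Z$. Since $\Pi$ commutes with tensor powers and $G'$ is symmetric,
\begin{equation}\label{S4}
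\chi_k=\tr\bigl(G^{\otimes k}M\,G'^{\otimes k}M^*\bigr)=\bigl\langle(G^{\otimes k}\otimes G'^{\otimes k})M,\ M\bigr\rangle,\qquad M=\Pi H^{\otimes k},
\end{equation}
where in the last expression the matrix $M$ is read as a vector. So $\chi_k\in\K$.

We now use the generating function $(1-2xt+t^2)^{-\beta}=\sum_nC_n^\beta(x)t^n$ and Gegenbauer's connection formula (\cite{DLMF}, 18.18.16),
$$C_n^\beta=\sum_{0\le j\le n/2}\frac{(n-2j+1)(\beta)_{n-j}(\beta-1)_j}{(n-j+1)!\,j!}\,C_{n-2j}^1 .$$
With $t=\delta\sqrt{z_1z_2}$ and $2xt=\delta(z_1+z_2)$ we have $t^kC^1_k(x)=\delta^k\chi_k$, and so
\begin{equation}\label{S5}
\Delta_\delta^{-\beta}=\sum_{j,k\ge0}\frac{(k+1)(\beta)_{k+j}(\beta-1)_j}{(k+j+1)!\,j!}\,\delta^{k+2j}\,(WW')^j\chi_k .
\end{equation}
For $\beta\ge1$ no coefficient of this series is negative. Consequently $\Delta_\delta^{-\beta}-1\in\K$.

\paragraph{Step 3.} Since $D_{b,c}=Q-ss'+b(ps'+p's)+c\,pp'$, we obtain from \eqref{S1}
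$$\frac{D_{b,c}}Q=1-VV'-\Bigl(1-\frac b4\Bigr)(VW'+WV')-\Bigl(1-\frac b2-\frac c{16}\Bigr)WW'.$$
By \eqref{S3}, this equals $\Delta_\delta-R$, where
\begin{equation}\label{S6}
R=(1-2\delta)VV'+\Bigl(1-\frac b4-\delta\Bigr)(VW'+WV')+\Bigl(1-\frac b2-\frac c{16}+\delta^2\Bigr)WW'.
\end{equation}
For $b\le4$ we choose $\delta=\min(1/2,\,1-b/4)$. Then $R\in\K$ as soon as $c\le16-8b+16\delta^2$. In that case Step 2 gives
$$(\Delta_\delta-R)^{-\beta}=\sum_{r\ge0}\frac{(\beta)_r}{r!}\,R^r\Delta_\delta^{-\beta-r}=1+\Phi,\qquad\Phi\in\K .$$
Hence $D_{b,c}^{-\beta}-Q^{-\beta}=Q^{1-\beta}\cdot\Phi/Q$, which is nonnegative by \eqref{S2}.

\medskip

Writing out the condition on $c$, we arrive at the following criterion.

\begin{theorem}\label{theorem1}
Let
$$\mathcal P=\{b\le2,\ c\le20-8b\}\cup\{2\le b\le4,\ c\le b^2-16b+32\}.$$
If $(b,c)\in\mathcal P$ and $\beta\ge1$, then
$$D_{b,c}^{-\beta}\succeq(1-x_1-x_2)^{-\beta}(1-x_3-x_4)^{-\beta}.$$
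In particular, $D_{b,c}^{-\beta}$ is positive.
\end{theorem}

\begin{remark}
The corners of $\mathcal P$ are the point $(4,-16)$ of Theorem A and the point $(2,4)$ of Conjecture 1. Between them, the parabola falls short of the necessary bound of Lemma \ref{lemma1} by
$$c_*(b)-(b^2-16b+32)=(\lambda-2)^3(\lambda+2)(2+2\lambda-\lambda^2),\qquad2\le\lambda\le1+\sqrt3,$$
which vanishes at both ends.
\end{remark}

\section{The conjecture of Kauers and Zeilberger}

At $(b,c)=(2,4)$ the remainder \eqref{S6} is zero, and the squares can be displayed.

\begin{theorem}\label{theorem2}
Conjecture 1 is true. With $N=n_1+n_2$ and $N'=n_3+n_4$, the coefficient of $x_1^{n_1}x_2^{n_2}x_3^{n_3}x_4^{n_4}$ in $1/D_{2,4}$ is
\begin{equation}\label{Z1}
\binom N{n_1}\binom{N'}{n_3}\sum_{k=0}^{\min(N,N')}\frac1{2^k}\binom Nk\binom{N'}k\left|\sum_{j=0}^k\binom kj\,i^j\,\kappa_j(n_1,n_2)\,\kappa_{k-j}(n_3,n_4)\right|^2 .
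\end{equation}
Moreover, $1/D_{2,c}$ is positive for $c\le4$ and has a negative coefficient for $c>4$.
\end{theorem}

\begin{remark}
Let $J$ be a real skew-symmetric $4\times4$ matrix with off-diagonal entries $\pm1$ and Pfaffian $3$. The principal minors of the Hermitian matrix $I+iJ$ of orders $1,2,3,4$ are $1,0,-2,4$. Thus
$$D_{2,4}=\det\bigl(I-\operatorname{diag}(x_1,\dots,x_4)(I+iJ)\bigr),$$
and the coefficients are permanents, up to factorials. The matrix is indefinite, but its two diagonal $2\times2$ blocks are positive semidefinite. From this point of view, \eqref{Z1} is an instance of the block expansion used by Lieb \cite{Li}. The use of complex Hermitian determinants in positivity problems of this type is due to Scott and Sokal \cite{SS}.
\end{remark}

\begin{proof}
Taking $\delta=1/2$ and $\beta=1$ in \eqref{S5}, we get $1/D_{2,4}=\sum_k2^{-k}\chi_k/Q$.

Let $w$ be the real symmetric tensor whose entry with index $(\epsilon_1,\dots,\epsilon_k)\in\{0,1\}^k$ is $\kappa_{\epsilon_1+\dots+\epsilon_k}(n_1,n_2)$, and define $w'$ likewise. The tensors $u^{\otimes k}$ span the range of $\Pi$. So Lemma \ref{lemma2}(i) says that the coefficient of $x_1^{n_1}x_2^{n_2}$ in $\Pi G^{\otimes k}/(1-s)$ is $\binom N{n_1}\binom Nk\,ww^T$. By \eqref{S4}, the corresponding coefficient of $\chi_k/Q$ is
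$$\binom N{n_1}\binom Nk\binom{N'}{n_3}\binom{N'}k\,\bigl|w^TH^{\otimes k}w'\bigr|^2,$$
and this gives \eqref{Z1}. The term $k=0$ is strictly positive. The last assertion follows from Lemma \ref{lemma1}, as $c_*(2)=4$.
\end{proof}

\section{The conjecture of Kauers}

On the axis $c=0$, Theorem \ref{theorem1} gives positivity for $b\le8-4\sqrt2=2.343\ldots$, whereas $64/27=2.370\ldots$. We close this gap by induction on the degree.

\begin{theorem}\label{theorem3}
Conjecture 2 is true. The series $1/D_{b,0}$ is positive for $b\le64/27$ and has a negative coefficient for $b>64/27$.
\end{theorem}

\begin{remark}
Step 1 of the proof is in the spirit of the reduction to the diagonal in \cite{GRZ}. We do not know whether the conditions of Lemma \ref{lemma1}(i) are sufficient in general.
\end{remark}

By Lemma \ref{lemma1} it suffices to treat $b=64/27$. Replacing each $x_i$ by $3x_i/8$, we must prove that $f$ is positive, where
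$$P=8-3e_1+e_3,\qquad f=8/P,\qquad g=8/P^2 .$$

We need the same identities for $f$ and for $g$. For $\beta=1,2$, put
$$F=8P^{-\beta},\qquad F^*=8\beta P^{-\beta-1},\qquad X=(x_1-x_2)F^*.$$
Thus $(F,F^*)=(f,g)$ for $\beta=1$, and $F=g$ for $\beta=2$. With $\partial_i=\partial/\partial x_i$ and $\theta_i=x_i\partial_i$, differentiation gives
\begin{equation}\label{K1}
\partial_1F=(3-x_2s'-p')F^*,\qquad(\theta_1+\beta)F=(8-3x_2-3s'+x_2p')F^*.
\end{equation}
Combining these with their images under $x_1\leftrightarrow x_2$, we get
\begin{align}
(\theta_1-\theta_2)F=(3-p')X,\qquad(\partial_1-\partial_2)F&=s'X,\label{K2}\\
\bigl[x_1(\theta_1+\beta)-x_2(\theta_2+\beta)+3(\partial_1-\partial_2)\bigr]F&=8X.\label{K3}
\end{align}

We write $F(m_1,m_2,m_3,m_4)$ for a Taylor coefficient, which is zero if some index is negative. An index is \emph{balanced} if its entries differ by at most one. By symmetry, all balanced coefficients of total degree $N$ have the same value, denoted by $F_N$.

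\paragraph{Step 1.} We reduce the problem to balanced indices. By \eqref{K2},
\begin{equation}\label{K4}
(\partial_1-\partial_2)f=\frac{s'}{3-p'}\,(\theta_1-\theta_2)f,
\end{equation}
and $s'/(3-p')$ is a nonnegative series in $x_3,x_4$. Suppose that all coefficients of $f$ of degree less than $N$ are positive. If $m$ has degree $N$ and $m_1\ge m_2+2$, then the coefficient of \eqref{K4} at $(m_1-1,m_2,m_3,m_4)$ yields
$$m_1\,f(m_1,m_2,m_3,m_4)\ge(m_2+1)\,f(m_1-1,m_2+1,m_3,m_4).$$
Finitely many such moves, applied to various pairs of entries, lead to a balanced index. Hence all coefficients of degree $N$ are positive provided that $f_N>0$.

\paragraph{Step 2.} We derive recurrences for the balanced coefficients. Put
\begin{align*}
X_n(i,j)&=X(n+1,n,n+i,n+j)\\
&=F^*(n,n,n+i,n+j)-F^*(n+1,n-1,n+i,n+j),\\
\sigma_N&=F^*_N-F^*_{N-2},\qquad\tau_N=8F^*_N-9F^*_{N-1}+F^*_{N-3}.
\end{align*}
Comparing coefficients in \eqref{K1} at the four indices
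$$(n,n,n,n),\quad(n,n+1,n,n),\quad(n,n+1,n+1,n),\quad(n,n+1,n+1,n+1)$$
gives the four rows of the following table, for $n\ge0$:
\begin{equation}\label{K5}
\begin{array}{c|l|l}
N&3\sigma_N&\tau_N\\\hline
4n&(n+1)F_{4n+1}&(n+\beta)F_{4n}\\
4n+1&(n+1)F_{4n+2}-X_n(0,-1)&(n+\beta)F_{4n+1}-6X_n(0,0)\\
4n+2&(n+1)F_{4n+3}-2X_n(0,0)&(n+\beta)F_{4n+2}-3X_n(1,0)\\
4n+3&(n+1)F_{4n+4}&(n+\beta)F_{4n+3}
\end{array}
\end{equation}
On the other hand, the definitions imply
\begin{equation}\label{K6}
\tau_N+\tau_{N-1}=8\sigma_N-\sigma_{N-1}-\sigma_{N-2}.
\end{equation}
From now on $n\ge1$. For $N=4n$, identity \eqref{K6} becomes
\begin{equation}\label{K7}
8(n+1)F_{4n+1}=(4n+3\beta)F_{4n}+(4n+3\beta-3)F_{4n-1}-2X_{n-1}(0,0).
\end{equation}

Unless stated otherwise, $X,\sigma,\tau$ will now refer to $\beta=1$. We abbreviate
\begin{gather*}
A_n=(4n+3)f_{4n},\quad B_n=(n+1)f_{4n+1},\quad C_n=f_{4n+2},\quad E_n=(n+1)f_{4n+3},\\
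y_n=X_n(0,0),\qquad w_n=X_n(0,-1),\qquad\varepsilon=1/(n+1).
\end{gather*}
The first identity of \eqref{K2} gives
\begin{equation}\label{K8}
X_n(i,j)=\sum_{r\ge0}3^{-r-1}f(n+1,n,n+i-r,n+j-r).
\end{equation}
In particular, $3X_n(1,0)=C_n+w_n$ and $X_n(-1,-1)=3y_n-f_{4n+1}$. We now have
\begin{align}
8B_n&=A_n+4E_{n-1}-2y_{n-1},\label{R1}\\
8(n+1)C_n&=A_n+4B_n-18y_n+8w_n,\label{R2}\\
16E_n&=A_n+12B_n-22y_n-6C_n,\label{R3}\\
2(n+1)f_{4n+4}&=3E_n-B_n.\label{R4}
\end{align}
Indeed, \eqref{R1} is \eqref{K7}, and \eqref{R2} is \eqref{K6} with $N=4n+1$. For $N=4n+2$, identity \eqref{K6} reads
$$8E_n=4(n+1)C_n-4w_n-3C_n+4B_n-2y_n,$$
which together with \eqref{R2} gives \eqref{R3}. Finally, \eqref{R4} is the coefficient of $Pf=8$ at $(n+1,n+1,n+1,n+1)$.

\paragraph{Step 3.} We obtain a recurrence for $y_n$ from the case $\beta=2$. Let $Y$ be the value of $X_{n-1}(0,0)$ for $\beta=2$. The coefficient of \eqref{K3} at $(n,n-1,n-1,n-1)$ gives
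\begin{align*}
8Y&=(n+1)g_{4n-4}-n\,(g_{4n-4}-y_{n-1})+3(n+1)\bigl(g_{4n-2}-X_n(-1,-1)\bigr)-3n\,g_{4n-2}\\
&=g_{4n-4}+3g_{4n-2}+n\,y_{n-1}-9(n+1)y_n+3B_n .
\end{align*}
Inserting this into \eqref{K7} with $\beta=2$, we find
\begin{align*}
&9(n+1)y_n-n\,y_{n-1}-3B_n\\
&\quad=32(n+1)g_{4n+1}-(16n+24)g_{4n}-(16n+12)g_{4n-1}+3g_{4n-2}+g_{4n-4}\\
&\quad=4(n+1)(\tau_{4n+1}+\sigma_{4n})+(2n+1)(\tau_{4n}+\sigma_{4n-1})-\tfrac12(\tau_{4n-1}+3\sigma_{4n-2}).
\end{align*}
By \eqref{K5}, the last line equals
$$4(n+1)\bigl(\tfrac43B_n-6y_n\bigr)+\tfrac13(2n+1)A_n-E_{n-1}+y_{n-1}.$$
Multiplying by $3\varepsilon$ and rearranging, we obtain
\begin{equation}\label{R5}
99y_n=2A_n+16B_n+3y_{n-1}+\varepsilon\,(9B_n-A_n-3E_{n-1}).
\end{equation}

\paragraph{Step 4.} We need a second formula for $C_n$. Put
$$\psi=f(n+1,n,n-1,n-1),\qquad\omega=f(n+1,n+1,n,n-1).$$
Take the coefficient of $Pf=8$ at $(n+1,n+1,n,n)$. Also multiply \eqref{K4} by $3-p'$ and take the coefficient at $(n,n-1,n+1,n)$. The results are
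\begin{align*}
4C_n&=3f_{4n+1}+3\omega-f_{4n-1}-\psi,\\
3(n+1)\omega&=3n\,f_{4n+1}+(n+2)\psi-(n-1)f_{4n-1}.
\end{align*}
Elimination of $\omega$ gives
\begin{equation}\label{R6}
4(n+1)C_n=(6-3\varepsilon)B_n-2E_{n-1}+\psi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem3}]
We prove by induction on $n\ge1$ that all coefficients of $f$ of degree at most $4n$ are positive and that
$$\eta:=2E_{n-1}-3y_{n-1}\ge0 .$$
The first values are
$$f_0=1,\quad f_1=\frac38,\quad f_2=\frac9{32},\quad f_3=E_0=\frac{49}{256},\quad f_4=\frac{51}{512},\quad y_0=\frac18 .$$
By Step 1, the claim holds for $n=1$, with $\eta=1/128$.

Assume it for some $n\ge1$. By \eqref{K8} and the induction hypothesis,
\begin{equation}\label{I1}
y_{n-1}\ge0,\qquad w_n\ge0,\qquad\psi\le9y_n-3\varepsilon B_n .
\end{equation}
Relation \eqref{R1} can be written as $8B_n=A_n+2\eta+4y_{n-1}$. Hence
\begin{equation}\label{I2}
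0<A_n\le8B_n,\qquad4E_{n-1}\ge8B_n-A_n .
\end{equation}
The same relation gives $y_{n-1}=2B_n-\frac14A_n-\frac12\eta$ and $E_{n-1}=3B_n-\frac38A_n-\frac14\eta$. So \eqref{R5} becomes
$$99y_n=22B_n+\frac{10+\varepsilon}8A_n-\frac{6-3\varepsilon}4\,\eta,$$
and therefore
\begin{equation}\label{I3}
72y_n\le A_n+16B_n .
\end{equation}

From \eqref{R2}, \eqref{I1} and \eqref{I3} we get $8(n+1)C_n\ge\frac34A_n>0$. In the other direction, \eqref{R6} and \eqref{I1}--\eqref{I3} give
$$6C_n\le\frac{3\varepsilon}2\bigl[6(1-\varepsilon)B_n-2E_{n-1}+9y_n\bigr]\le\frac{15\varepsilon}{16}A_n+\varepsilon(6-9\varepsilon)B_n\le\frac{13A_n+64B_n}{36}\,.$$
For $n\ge2$ the last inequality holds term by term, since $\varepsilon\le1/3$ and $\varepsilon(6-9\varepsilon)\le1$. For $n=1$ the difference of its two sides is $(296B_1-31A_1)/288$, which is positive by \eqref{I2}.

Substituting this bound and \eqref{I3} into \eqref{R3}, we obtain
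$$48E_n\ge A_n+16B_n .$$
Thus $E_n>0$, and $2E_n\ge3y_n$ by \eqref{I3}. Also $3E_n>B_n$, so $f_{4n+4}>0$ by \eqref{R4}. We have shown that $f_{4n+1},\dots,f_{4n+4}$ are positive. Four applications of Step 1 complete the induction.
\end{proof}

\section{The Lewy--Askey family}

The problem of Lewy and Askey \cite{AG1} asked for the signs of the coefficients of $1/(1-e_1+\frac23e_2)$. This denominator is the member $\mu=0$ of the family
$$L_\mu=1-e_1+\frac{2+\mu}3\,e_2-\mu\,e_3+\mu^2e_4,\qquad L_\mu(t,t,t,t)=(1-2t+\mu t^2)^2,$$
while $L_{-2}=D_{2,4}$. The case $\mu=0$ is covered by the following result, since $e_2(1-2x_1,\dots,1-2x_4)=6L_0$.

\begin{itemize}
\item[] {\bf Theorem C.} (Scott and Sokal \cite{SS}) {\it For $\beta>0$, the function $e_2^{-\beta}$ is completely monotone on $(0,\infty)^4$ if and only if $\beta\ge1$.}
\end{itemize}

Theorem \ref{theorem1} carries the conclusion on Taylor coefficients down to $\mu=-2$.

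\begin{theorem}\label{theorem4}
Let $-2\le\mu<1$ and $\beta>0$. The series $L_\mu^{-\beta}$ is positive if $\beta\ge1$ and has a negative coefficient if $\beta<1$.
\end{theorem}

\begin{remark}
The substitution used below is the positivity-preserving operator of Straub \cite{St}. Kauers and Zeilberger \cite{KZ} were led to Conjecture 1 by experiments with this operator.
\end{remark}

\begin{proof}
Write $\mu=1-3r^2$ with $0<r\le1$, and put $z_i=rx_i/(1-(1-r)x_i)$. Then
$$L_\mu(x_1,\dots,x_4)=D_{2,4}(z_1,\dots,z_4)\prod_{i=1}^4\bigl(1-(1-r)x_i\bigr),$$
because both sides are linear combinations of $1,e_1,\dots,e_4$ and they agree at $(t,t,t,t)$. Positivity for $\beta\ge1$ now follows from Theorem \ref{theorem1}.

Conversely, suppose that $L_\mu^{-\beta}$ is nonnegative, and let $t_0=1/(1+\sqrt{1-\mu})$. The series $(1-2t+\mu t^2)^{-2\beta}$ converges for $|t|<t_0$. So the series $L_\mu^{-\beta}$ converges on $[0,t_0)^4$, and all partial derivatives of its sum are nonnegative there. As $L_\mu(t,t,t,t)$ has a zero of order exactly two at $t_0$, we have
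$$L_\mu(t_0-hu_1,\dots,t_0-hu_4)=\gamma h^2e_2(u)+\gamma'h^3e_3(u)+\gamma''h^4e_4(u),\qquad\gamma>0 .$$
Divide by $h^2$, raise to the power $-\beta$ and let $h\to0+$. The convergence is locally uniform on $(0,\infty)^4$ together with all derivatives, so $e_2^{-\beta}$ is completely monotone. By Theorem C, $\beta\ge1$.
\end{proof}

\section{Appendix: Squares of Krawtchouk polynomials}

We use MacMahon's master theorem \cite{M} for a $2\times2$ matrix $U$. It states that the coefficient of $x_1^lx_2^m$ in $1/\det(I-\operatorname{diag}(x_1,x_2)U)$ equals that of $y_1^ly_2^m$ in
$$(U_{11}y_1+U_{12}y_2)^l(U_{21}y_1+U_{22}y_2)^m .$$

\paragraph{Proof of Lemma \ref{lemma2}.}
Put $a_1=u_0+u_1$, $a_2=u_0-u_1$, and define $a_1',a_2'$ in the same way from $v$. The definition of $\kappa_j$ gives
\begin{equation}\label{P1}
(1+ta_1)^l(1+ta_2)^m=\sum_{j=0}^N\binom Nj\kappa_j(tu_1)^j(1+tu_0)^{N-j}=\sum_{k=0}^N\binom Nk\varphi_k(u)\,t^k .
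\end{equation}
Take $U_{ij}=1+Ta_ia_j'$, where $T$ is an indeterminate. Then $\det U=4Tu_1v_1$ and
$$\det\bigl(I-\operatorname{diag}(x_1,x_2)U\bigr)=(1-s)\bigl(1-T\,u^TGv\bigr).$$
By the master theorem and \eqref{P1}, the coefficient in part (i) is zero for $k>N$. For $k\le N$, it is the coefficient of $y_1^ly_2^m$ in
$$\binom Nk\varphi_k(u)\,(y_1+y_2)^{N-k}(a_1'y_1+a_2'y_2)^k .$$
Now the coefficient of $y_1^ly_2^m$ in $[y_1+y_2+t(a_1'y_1+a_2'y_2)]^N$ is $\binom Nl(1+ta_1')^l(1+ta_2')^m$. Comparing powers of $t$ by \eqref{P1}, we see that the coefficient of $y_1^ly_2^m$ in $(y_1+y_2)^{N-k}(a_1'y_1+a_2'y_2)^k$ is $\binom Nl\varphi_k(v)$. This proves (i).

For part (ii), let $S^kG$ be the restriction of $G^{\otimes k}$ to the symmetric tensors. These are spanned by the tensors $u^{\otimes k}$, and $\varphi_k$ has real coefficients. So part (i) shows that each Taylor coefficient of $S^kG/(1-s)$ is positive semidefinite of rank at most one.

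By the Clebsch--Gordan decomposition, there is an orthonormal basis of $(\C^2)^{\otimes k}$, independent of $G$, in which $G^{\otimes k}$ is block diagonal with blocks $(\det G)^jS^{k-2j}G$, $0\le j\le k/2$. Since $\det G=4p/(1-s)$ is a nonnegative series, each block divided by $1-s$ has positive semidefinite coefficients. \qed

\end{document}
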